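\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmZ}{Theorem Z}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\begin{document}

\title[On $\delta$-derivations of prime Lie superalgebras]
{On $\delta$-derivations of prime Lie algebras and superalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Filippov and Zusmanovich
that prime Lie algebras and superalgebras have no nonzero
$\delta$-(super)derivations for $\delta \ne -1,0,\frac12,1$. First, we observe that
a $\delta$-derivation commutes, up to the factor $\frac{2\delta^2}{1-\delta}$, with
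the standard polynomial in three adjoint operators. Second, we deduce that in any
Lie algebra the images of $\delta$-derivations span a solvable ideal. Third, we
pass to superalgebras. The proof needs only semiprimeness, and is valid in every
characteristic other than $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a scalar $\delta$. By a \textit{$\delta$-derivation} of a Lie algebra or
superalgebra $L$ one means a linear operator $D$ on $L$ subject to the identity
\begin{equation}\label{def}
D[x,y] = \delta [Dx,y] + \delta [x,Dy] .
\end{equation}
For superalgebras there is also a version with signs: a
\textit{$\delta$-superderivation} is a homogeneous linear operator satisfying
$$
D[x,y] = \delta [Dx,y] + (-1)^{|D||x|} \delta [x,Dy]
$$
on homogeneous elements, where $|\cdot|$ stands for parity. Our subject is the
following result of Zusmanovich, stated by him over fields of characteristic
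$\ne 2,3$.

\begin{thmZ}[\cite{zus}, Theorem 4.7]
If $\delta \ne -1,0,\frac12,1$, then all $\delta$-derivations and all
$\delta$-superderivations of a prime Lie superalgebra are zero.
\end{thmZ}

The case of Lie algebras is due to Filippov \cite[Theorem 2]{fil-2}. His proof has
two stages. He shows first that a $\delta$-derivation annihilates the ideal of
values of the standard Lie identity of degree $5$, so a prime algebra with a
nonzero $\delta$-derivation satisfies this identity. Further calculations modulo
the identity then lead to solvability. According to \cite[\S 4]{zz}, the first
stage depends on Razmyslov's results on identities. The proof of Theorem Z in
\cite{zus} imports both stages and applies them to the Grassmann envelope.
Arguments with root spaces and Casimir operators are available for
finite-dimensional simple algebras and superalgebras of characteristic zero
(\cite{kayg-1}, \cite{kayg-2}, \cite{zz}, \cite{jlp}), but we know of no other
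proof for arbitrary prime algebras.

The proof below dispenses with both stages and with the identity of degree $5$. In
\S\ref{alg} we consider the alternating sum $T$ of products of three adjoint
operators. A few lines of calculation show that $TD$ is a linear combination of
operators of the same kind, and that
$$
DT = \kappa\, TD, \qquad \kappa = \frac{2\delta^2}{1-\delta} .
$$
Thus a $\delta$-derivation passes through $T$ with the factor $\kappa$, and a
product of two of them with the factor $\kappa^2$. These factors differ unless
$\delta = -1,0,\frac12$. Comparing them, we find that the images of
$\delta$-derivations of \emph{any} Lie algebra span a solvable ideal. In
\S\ref{super} we deduce Theorem Z, with ``semiprime'' in place of ``prime'' and with
characteristic $3$ allowed. The only outside fact used is that the Grassmann
envelope of a Lie superalgebra is a Lie algebra.

Several ingredients come from earlier work. Identity (\ref{hom}) below, and the
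invariance of the space of $\delta$-derivations under derivations, are found in
Filippov's papers (\cite{fil-1} and \cite[\S 1]{fil-2}). The operators $T$ are a
tool of Razmyslov's theory \cite{razm}; on vector fields on the line they act, up
to a scalar, as multiplication by a Wronskian. For $sl(2)$, the relation
$DT = \kappa TD$ amounts to a Casimir eigenvalue computed by Jiang, Liu and Pei
\cite{jlp}. The idea of using the Grassmann envelope in this problem belongs to
Zusmanovich. Our account of Filippov's arguments is second-hand, being based mainly
on \cite{zus} and \cite{zz}, and we claim no priority for individual identities
which may occur in his calculations.

\section*{Notation and conventions}

The ground field $K$ has characteristic $\ne 2$, and dimensions are arbitrary.
Unless stated otherwise, $\delta \in K$ is different from $-1,0,\frac12,1$. Then
$\kappa \ne 0$, and also $\kappa \ne 1$, since
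$$
\kappa - 1 = \frac{(2\delta-1)(\delta+1)}{1-\delta} .
$$

The derived series of $L$ is $L^{(0)} = L$, $L^{(n+1)} = [L^{(n)},L^{(n)}]$. We call
a Lie superalgebra \textit{semiprime} if it has no nonzero abelian graded ideals.
It then has no nonzero solvable graded ideals, as one sees from the last nonzero
term of the derived series. A \textit{prime} superalgebra, that is, one in which
nonzero ideals always have nonzero product, is semiprime. This is so whether
primeness refers to all ideals or to graded ones only.

For an expression $f$ trilinear in $x,y,z$, we write $\cyc f$ for its sum over the
three cyclic permutations of these variables, and $\Alt f$ for its sum over all six
permutations, taken with signs. So
$$
\Alt f(x,y,z) = \cyc \big(f(x,y,z) - f(y,x,z)\big) ,
$$
and a cyclic renaming of the variables in $f$ does not change $\Alt f$.

\section{$\delta$-derivations of Lie algebras}\label{alg}

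In this section $L$ is an arbitrary Lie algebra, and $Der_\delta(L)$ is the space
of its $\delta$-derivations. The letters $X,Y,Z,U$ denote the operators
$\ad x, \ad y, \ad z, \ad u$, where $x,y,z,u \in L$. In terms of operators,
(\ref{def}) reads
\begin{equation}\label{op}
DX = \delta XD + \delta \ad(Dx) .
\end{equation}
If $D \in Der_\delta(L)$, then $[U,D] \in Der_\delta(L)$: on expanding
$UD[x,y] - DU[x,y]$, the terms $\delta[Ux,Dy]$ and $\delta[Dx,Uy]$ cancel. As
$[u,Dx] = [U,D]x + D[u,x]$, it follows that
$$
I(L) = \sum_{D \in Der_\delta(L)} D(L)
$$
is an ideal of $L$.

Let $S$ be the linear span of all operators
$$
s(x,y,z) = \Alt XYZ = \cyc [X,Y]Z = \cyc Z[X,Y] ,
$$
and let $R = \set{v \in L}{Tv = 0 \text{ for all } T \in S}$.

\begin{lemma}\label{kernel}
$[\ad L, S] \subseteq S$, and $R$ is an ideal of $L$ with $R^{(2)} = 0$.
\end{lemma}

\begin{proof}
The inclusion follows from
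$$
[U,s(x,y,z)] = s([u,x],y,z) + s(x,[u,y],z) + s(x,y,[u,z]) .
$$
Hence $TUv = UTv - [U,T]v = 0$ for $v \in R$ and $T \in S$, so $R$ is an ideal.
Next,
$$
s(x,y,z)w = [[x,y],[z,w]] + [[y,z],[x,w]] + [[y,w],[x,z]] .
$$
The sum of the last two terms is symmetric in $z,w$, so
$$
s(x,y,z)w - s(x,y,w)z = 2\,[[x,y],[z,w]] .
$$
The left-hand side vanishes for $z,w \in R$.
\end{proof}

\begin{lemma}\label{key}
If $D \in Der_\delta(L)$ and $T \in S$, then $DT = \kappa\, TD$ and $TD \in S$.
\end{lemma}

\begin{proof}
Using (\ref{def}) twice, we get
$$
D[[x,y],z] = \delta^2 \big([[Dx,y],z] + [[x,Dy],z] + [[x,y],Dz]\big)
+ \delta(1-\delta)[[x,y],Dz] .
$$
In the cyclic sum of this equality, the left-hand side and the terms in the large
parentheses vanish by the Jacobi identity. What remains is Filippov's identity
\begin{equation}\label{hom}
[[x,y],Dz] + [[y,z],Dx] + [[z,x],Dy] = 0 .
\end{equation}
Put $X' = \ad(Dx)$, $Y' = \ad(Dy)$, $Z' = \ad(Dz)$. With $z$ regarded as the
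argument, (\ref{hom}) says that
\begin{equation}\label{hom-op}
[X,Y]D = X'Y - Y'X .
\end{equation}

We may assume that $T = s(x,y,z)$. Consider the three operators
\begin{align*}
P_1 &= \Alt X'YZ = \cyc (X'Y - Y'X)Z = \cyc Z'[X,Y] , \\
P_2 &= \Alt XY'Z = \cyc (XY' - YX')Z = \cyc Z(X'Y - Y'X) , \\
P_3 &= \Alt XYZ' = \cyc [X,Y]Z' .
\end{align*}
Applying $\ad$ to (\ref{hom}) gives $P_3 = P_1$. Multiplying (\ref{hom-op}) by $Z$
on the left and summing cyclically gives $P_2 = TD$. Doing the same on the right
and using (\ref{op}) gives
$$
P_1 = \cyc [X,Y]DZ = \delta\, TD + \delta P_3 .
$$
Therefore $P_1 = P_3 = \frac{\delta}{1-\delta}\,TD$. Now (\ref{op}), applied to the
element $[x,y]$, yields
\begin{align*}
DT &= \delta \cyc [X,Y]DZ + \delta^2 \cyc \big([X',Y] + [X,Y']\big)Z \\
   &= \delta P_1 + \delta^2 (P_1 + P_2) = \frac{2\delta^2}{1-\delta}\, TD .
\end{align*}
Finally,
$$
s(Dx,y,z) + s(x,Dy,z) + s(x,y,Dz) = P_1 + P_2 + P_3
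= \frac{1+\delta}{1-\delta}\, TD ,
$$
and $TD \in S$ because $\delta \ne -1$.
\end{proof}

\begin{theorem}\label{solv}
For any Lie algebra $L$, the ideal $I = I(L)$ is solvable, with $I^{(4)} = 0$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the space of linear operators $N$ on $L$ such that
$TN = NT = 0$ for all $T \in S$. Since $[\ad L,S] \subseteq S$, this space is closed
under left and right multiplication by $\ad L$.

Take $D,F \in Der_\delta(L)$ and $T \in S$. By Lemma \ref{key}, $TD \in S$, so the
commutation rule of that lemma applies both to $TD$ and to $T$:
$$
\kappa\, TDF = FTD = \kappa\, TFD .
$$
Hence $T[D,F] = 0$, and also $[D,F]T = \kappa^2\, T[D,F] = 0$. Thus
$[D,F] \in \mathcal N$.

For $u \in L$, consider the $\delta$-derivations $H = [U,F]$ and
$C = [\ad(Du),F]$, and put $B = DH - \delta HD$. By (\ref{op}),
$$
\delta C = [DU - \delta UD, F] = B + [D,F]U - \delta U[D,F] ,
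$$
so $\delta C - B \in \mathcal N$. But $CT = \kappa\, TC$, whereas
$BT = \kappa^2\, TB$. Consequently,
$$
\kappa\delta\, TC = \delta\, CT = BT = \kappa^2\, TB = \kappa^2\delta\, TC .
$$
As $\kappa \ne 0,1$, we get $TC = 0$ for all $T \in S$, that is, $C(L) \subseteq R$.
The elements $Du$ span $I$, so this means that
$$
F[a,v] \equiv [a,Fv] \pmod R
\qquad \text{for all } a \in I,\ v \in L,\ F \in Der_\delta(L) .
$$

If $a,b \in I$, then $F[a,b]$ is congruent to $[a,Fb]$ and, by anticommutativity,
to $[Fa,b]$. So (\ref{def}) gives $(1-2\delta)F[a,b] \in R$, whence
$F(I^{(1)}) \subseteq R$. Since $I^{(1)}$ and $R$ are ideals,
$$
\delta [Fv,w] = F[v,w] - \delta [v,Fw] \in R
$$
for all $v \in L$ and $w \in I^{(1)}$. Thus
$I^{(2)} \subseteq [I,I^{(1)}] \subseteq R$, and $I^{(4)} = 0$ by Lemma
\ref{kernel}.
\end{proof}

A prime Lie algebra has no nonzero solvable ideals, so Filippov's theorem is
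already proved.

\begin{remark}
Theorem \ref{solv} takes over the role of \cite[Lemma 4.5]{zus}, which asserts the
solvability of any Lie algebra that satisfies the standard identity of degree $5$
and has a nonzero $\delta$-derivation. In that form the assertion is too strong:
$sl(2) \oplus K$ satisfies the identity, and the projection onto its center is a
$\delta$-derivation for every $\delta$.
\end{remark}

\begin{remark}
For the usual basis of $sl(2)$, the operator $-s(e,h,f)$ is the Casimir operator
$h^2 + 2ef + 2fe$, which equals $8$ on the adjoint module. A $\delta$-derivation of
$sl(2)$ with values in a module $M$ extends by zero to the semidirect sum of
$sl(2)$ and $M$. By Lemma \ref{key}, the Casimir operator acts on its image as
$8/\kappa = 4(1-\delta)/\delta^2$. This is the eigenvalue appearing in
\cite[Theorem 3.3]{jlp}.
\end{remark}

\section{$\delta$-derivations and $\delta$-superderivations of Lie superalgebras}
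\label{super}

From now on $L = L_0 \oplus L_1$ is a Lie superalgebra. Let $G = G_0 \oplus G_1$ be
the unital Grassmann algebra on infinitely many odd generators. The
\textit{Grassmann envelope} of $L$ is the Lie algebra
$$
G(L) = (G_0 \otimes L_0) \oplus (G_1 \otimes L_1), \qquad
[g \otimes x, h \otimes y] = (-1)^{|x||h|}\, gh \otimes [x,y] .
$$

\begin{lemma}\label{envelope}
If $D$ is a $\delta$-superderivation of $L$, then the graded ideal $J$ generated by
$D(L)$ satisfies $J^{(4)} = 0$.
\end{lemma}

\begin{proof}
For $f \in G$ of the same parity as $D$, define an operator on $G(L)$ by
$$
D_f(g \otimes x) = (-1)^{|D||g|}\, fg \otimes Dx .
$$
It is a $\delta$-derivation. Indeed, for the pair $g \otimes x$, $h \otimes y$, both
sides of (\ref{def}) are equal to
$$
(-1)^{|x||h| + |D|(|g|+|h|)}\, \delta\, fgh \otimes
\big([Dx,y] + (-1)^{|D||x|}[x,Dy]\big) .
$$

The ideal $J$ is spanned by the elements $v = [x_n,[\dots,[x_1,Dx_0]\dots]]$ with
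$n \ge 0$ and all $x_i$ homogeneous. In this expression replace $x_i$ by
$g_i \otimes x_i$ and $D$ by $D_f$, where each of $f,g_0,\dots,g_n$ is $1$ or a new
generator of $G$, as parity requires. This shows that $m \otimes v \in I(G(L))$ for
a nonzero monomial $m \in G$. Given sixteen such elements $v_1,\dots,v_{16}$, use
disjoint sets of generators for them, so that $m_1 \cdots m_{16} \ne 0$. Let $c$ be
the multilinear commutator in sixteen variables which defines the fourth derived
algebra. By Theorem \ref{solv},
$$
0 = c(m_1 \otimes v_1, \dots, m_{16} \otimes v_{16})
  = \pm\, m_1 \cdots m_{16} \otimes c(v_1,\dots,v_{16}) ,
$$
so $c(v_1,\dots,v_{16}) = 0$.
\end{proof}

It remains to treat odd operators satisfying (\ref{def}) without signs. These
conflict with the symmetry of the bracket, and any nonzero $\delta$ may be allowed.

\begin{lemma}\label{odd}
If $L$ is semiprime and $\delta \ne 0$, then every odd $\delta$-derivation $D$ of
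$L$ is zero.
\end{lemma}

\begin{proof}
Let $a \in L_0$ and $x,y,z \in L_1$. Applying $D$ to $[a,x] + [x,a] = 0$ gives
$2\delta [Da,x] = 0$. So $D(L_0)$ lies in $\set{v \in L_1}{[v,L_1] = 0}$, which is
an abelian graded ideal. Hence $D(L_0) = 0$, and (\ref{def}) reduces to
\begin{equation}\label{two}
D[a,x] = \delta [a,Dx], \qquad [Dx,y] = [Dy,x] .
\end{equation}
By the first equality, $A = D(L_1)$ is an ideal of $L_0$. Applying $D$ to the
second gives $[Dx,Dy] = [Dy,Dx]$, so $[A,A] = 0$. Therefore $D$ vanishes on the
$L_0$-submodule $M = [A,L_1]$ of $L_1$.

Applying $D$ to the Jacobi identity $\cyc [[x,y],z] = 0$ gives
$\cyc [Dz,[x,y]] = 0$. On the other hand, with $\sigma = \cyc [[Dx,y],z]$, the
Jacobi identity and (\ref{two}) give
$$
[Dz,[x,y]] = [[Dz,x],y] + [[Dy,z],x] = \sigma - [[Dx,y],z] .
$$
Summing cyclically, we find $2\sigma = 0$, and so
\begin{equation}\label{three}
[[Dx,y],z] = [[x,y],Dz] .
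\end{equation}
Thus $[M,L_1] \subseteq A$, and $A \oplus M$ is a graded ideal of $L$. As
$D(M) = 0$, taking $y \in M$ in (\ref{two}) and $z \in M$ in (\ref{three}) shows
that $[A,M] = [M,M] = 0$. So this ideal is abelian, and $A = 0$.
\end{proof}

We can now prove Theorem Z in the form announced in the introduction.

\begin{theorem}
Let $L$ be a semiprime (in particular, a prime) Lie superalgebra over a field of
characteristic $\ne 2$, and let $\delta \ne -1,0,\frac12,1$. Then all
$\delta$-derivations and all $\delta$-superderivations of $L$ are zero.
\end{theorem}

\begin{proof}
By Lemma \ref{envelope}, the image of a $\delta$-superderivation lies in a solvable
graded ideal, and hence is zero. Let $D$ be a $\delta$-derivation, not necessarily
homogeneous. Separating parities in (\ref{def}) for homogeneous $x,y$, we see that
the even and odd components of $D$ are $\delta$-derivations as well. The even one
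is a $\delta$-superderivation, so it vanishes. The odd one vanishes by Lemma
\ref{odd}.
\end{proof}

\section{A further question}

Is $I(L)^{(3)} = 0$ for every Lie algebra $L$? No better bound is possible. Take the
$4$-dimensional algebra with basis $\{t,p,q,c\}$, in which $c$ is central and
$$
[t,p] = p, \quad [t,q] = -q, \quad [p,q] = c .
$$
The diagonal operator with eigenvalues $1-\delta$, $\delta$, $\delta$, $2\delta^2$
on this basis is an invertible $\delta$-derivation. So $I(L) = L$, while
$L^{(2)} = Kc \ne 0$.

\end{document}
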